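\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator\cch{cch}
\DeclareMathOperator\Fin{Fin}
\newcommand{\Aw}{\mathrm{A}_\sim}
\newcommand{\As}{\mathrm{A}_{\sim_s}}
\newcommand{\FRw}{\mathrm{FR}_\sim}
\newcommand{\FRs}{\mathrm{FR}_{\sim_s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]

\begin{document}

\title{Atoms and walls in the space of actions modulo weak equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the weak equivalence class of a measure-preserving action of any countable group $\Gamma$ is determined by two invariants: its stable class, and the strongly ergodic atoms of its ergodic decomposition together with their masses. This identifies the weak convex space $\Aw(\Gamma,X,\mu)$, extending a theorem of Burton for amenable groups. It also determines the extreme points, and gives every class a unique decomposition into them. The identification is a homeomorphism exactly when the strongly ergodic classes form a closed set, as they do for amenable and for Kazhdan groups. We next prove that strongly ergodic classes are dense among the free classes for a large family of nonamenable groups, including those which split over an amenable subgroup and wreath products with amenable lamps over infinite groups. For these groups the free stable classes form the Poulsen simplex. Failure of property (T) is not sufficient for density, which answers a question of Burton. For $\mathbb F_2\times\mathbb F_2$ the simplex is neither Bauer nor Poulsen.
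\end{abstract}

\section{Introduction.}

Throughout, $\Gamma$ is a countable group and $(X,\mu)$ is a nonatomic standard probability space. An action is a measure-preserving action on a standard Borel probability space. Spaces with atoms are allowed, but the elements of $\mathrm A(\Gamma,X,\mu)$ are actions on $(X,\mu)$. We write $\iota$ for the trivial action on a nonatomic space and $s$ for the Bernoulli shift on $[0,1]^\Gamma$. If $t_i\geq0$ and $\sum_it_i=1$, then $\sum_it_ia_i$ is the disjoint union of the actions $a_i$ with masses $t_i$.

\begin{definition} \cite{K,TD} An action $a$ on $(Y,\nu)$ is \textbf{weakly contained} in an action $b$ on $(Y',\nu')$, written $a\prec b$, if for every finite partition $(A_i)$ of $Y$ the numbers $\nu(g^aA_i\cap A_j)$, with $g$ in any finite set, can be approximated arbitrarily well by the numbers $\nu'(g^bB_i\cap B_j)$ of a partition $(B_i)$ of $Y'$. We write $a\sim b$ if $a\prec b\prec a$, and $a\sim_sb$ if $a\times\iota\sim b\times\iota$. The corresponding classes $[a]$ and $[a]_s$ are the \textbf{weak equivalence class} and the \textbf{stable class} of $a$. \end{definition}

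Let $\Aw(\Gamma)=\Aw(\Gamma,X,\mu)$ and $\As(\Gamma)$ be the two quotients of $\mathrm A(\Gamma,X,\mu)$, with their compact topologies \cite{AE,TD}. Let $\FRw(\Gamma)$ and $\FRs(\Gamma)$ be the subspaces of free classes. An action is \textbf{strongly ergodic} if every asymptotically invariant sequence of sets $B_n$ satisfies $\mu(B_n)(1-\mu(B_n))\to0$. Let $\cS\subseteq\Aw(\Gamma)$ be the set of strongly ergodic classes.

Burton \cite{B} studied $\Aw(\Gamma)$ as a weak convex space, in which $ta+(1-t)a$ need not equal $a$. For amenable $\Gamma$ he identified it with the simplex $\mathrm{IRS}(\Gamma)$ of invariant random subgroups. For general $\Gamma$ he proved that it is the closed convex hull of its extreme points, and that almost all ergodic components of an extreme point are weakly equivalent to one another. Bowen and Tucker-Drob \cite{BTD} proved that $\As(\Gamma)$ is a Choquet simplex. The extreme points of $\Aw(\Gamma)$ for nonamenable $\Gamma$ are left undetermined in \cite{B} and in the survey \cite{BK}.

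Section 2 collects the facts we need. In Section 3 we describe $\Aw(\Gamma)$ for every group. For $a\in\mathrm A(\Gamma,X,\mu)$, list those atoms $X_i$ of the algebra of invariant sets on which the normalized restriction $a_i$ is strongly ergodic, and form the multiset
\[ \Xi_a=\{([a_i],\mu(X_i))\}_i. \]

\begin{definition} For $Y\subseteq\Aw(\Gamma)$, let $\cM(Y)$ be the set of pairs $(\alpha,\Xi)$, where $\alpha\in\As(\Gamma)$ and $\Xi=\{(c_i,t_i)\}_{i\in I}$ is a countable, possibly empty, multiset in $Y\times(0,1]$, such that $t_0:=1-\sum_{i\in I}t_i\geq0$ and
\[ \alpha=t_0\beta+\sum_{i\in I}t_i[c_i]_s\quad\text{for some }\beta\in\As(\Gamma). \]
For $0<t<1$ the \textbf{convex combination} of two pairs is $(t\alpha+(1-t)\alpha',\ t\Xi\sqcup(1-t)\Xi')$, where the scalars multiply the masses. \end{definition}

\begin{theorem}\label{main} For every countable group $\Gamma$, the map $[a]\mapsto([a]_s,\Xi_a)$ is a well-defined isomorphism of weak convex spaces from $\Aw(\Gamma)$ onto $\cM(\cS)$. In particular, $a\sim b$ if and only if $a\sim_sb$ and $\Xi_a=\Xi_b$. \end{theorem}

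Masses of atoms were used to distinguish particular classes in \cite[Remark 4.3]{TD}. Theorem \ref{main} shows that they account for the entire difference between weak and stable equivalence. It sharpens Theorems 1.2 and 1.3 of \cite{B} as follows. Let $\mathcal E$ be the set of stable classes of ergodic actions, including actions on finite sets.

\begin{theorem}\label{extreme} The extreme points of $\Aw(\Gamma)$ form two disjoint families: the classes in $\cS$, and the classes $[c\times\iota]$ with $[c]_s\in\mathcal E$. Every class has a unique expression
\[ \int_{\mathcal E}[c\times\iota]\,d\nu([c]_s)+\sum_it_ic_i, \]
where $\nu$ is a finite Borel measure, $\{(c_i,t_i)\}$ is a countable multiset in $\cS\times(0,1]$, and $\nu(\mathcal E)+\sum_it_i=1$. \end{theorem}

Here the integral means $t_0[b\times\iota]$, where $t_0=\nu(\mathcal E)$ and $[b]_s$ is the barycenter of $\nu/t_0$.

In Section 4 we turn to the topology. Regard $\Xi$ as a counting measure on $\Aw(\Gamma)\times(0,1]$, and topologize $\cM(Y)$ by convergence of $\alpha$ and vague convergence of $\Xi$.

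\begin{theorem}\label{top} The inverse of the isomorphism in Theorem \ref{main} extends to a continuous map on the compact space $\cM(\overline\cS)$, so $\Aw(\Gamma)$ is a topological quotient of $\cM(\overline\cS)$. The isomorphism is a homeomorphism if and only if $\cS$ is closed. This holds if $\Gamma$ is amenable or has property $\mathrm{(T)}$. \end{theorem}

For amenable $\Gamma$ the set $\cS$ is empty, and $\As(\Gamma)\cong\mathrm{IRS}(\Gamma)$ by \cite{TD}. Theorem 1.1 of \cite{B} is this special case.

Section 5 concerns density. Burton proved that ergodic classes are dense in $\FRw(\Gamma)$ for free groups, and noted that his proof applies to groups $\mathbb Z*H$. We introduce a much weaker hypothesis. Write $\Fin(W)$ for the finite subsets of $W$.

\begin{definition}\label{walls} The group $\Gamma$ has \textbf{amenable walls} if there are a countable $\Gamma$-set $W$ with amenable stabilizers and a measurable map $\sigma:\Gamma\times[0,1]^\Gamma\to\Fin(W)$ such that
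\[ \sigma(gh,z)=\sigma(g,hz)\,\triangle\,g\sigma(h,z)\quad\text{a.e.}, \]
and $|\sigma(g_n,\cdot)|\to\infty$ in probability for some sequence $(g_n)$. \end{definition}

Examples include all nontrivial amalgams and HNN extensions over amenable subgroups, and all infinite groups whose Bernoulli shift is treeable; see Proposition \ref{examples}. Recall that $b_n\to b$ \textbf{uniformly} if $\mu(\{x:g^{b_n}x\neq g^bx\})\to0$ for each $g$. This implies $[b_n]\to[b]$.

\begin{theorem}\label{dense} Let $\Gamma$ be a nonamenable group with amenable walls. Then every free weak equivalence class contains a uniform limit of free, weakly mixing, strongly ergodic actions. Hence $\cS\cap\FRw(\Gamma)$ is dense in $\FRw(\Gamma)$, and $\FRs(\Gamma)$ is the Poulsen simplex. \end{theorem}

Burton asked whether, for every group without property (T), all free actions are uniform limits of ergodic actions \cite[Question 6.1]{B}. In Section 6 we show that they need not even be limits in $\Aw(\Gamma)$.

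\begin{theorem}\label{notdense} Suppose $\Gamma$ has a normal subgroup $N$ which is generated by two commuting nonamenable subgroups, or which is infinite and has property $\mathrm{(T)}$. Then $[\frac34s+\frac14s]$ is not a limit of ergodic classes. \end{theorem}

So $\mathbb F_2\times\mathbb F_2$ and $\mathrm{SL}_3(\mathbb Z)\times\mathbb Z$ answer the question negatively. In two families of groups the last two theorems meet.

\begin{corollary}\label{iff} Let $\Delta$ be a nontrivial countable group, and let $\Gamma$ be either $\mathbb F_2\times\Delta$ or a wreath product $\Delta\wr\Lambda$ with $\Lambda$ infinite. The ergodic classes are dense in $\FRw(\Gamma)$ if and only if $\Delta$ is amenable. \end{corollary}

Glasner and Weiss \cite{GW} proved that the invariant measures on $2^\Gamma$ form either a Bauer simplex (the extreme points are closed) or the Poulsen simplex (they are dense). By \cite{BTD}, $\FRs(\Gamma)$ is Bauer for Kazhdan groups. In Section 7 we show that it obeys no such dichotomy.

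\begin{theorem}\label{neither} Let $\Gamma=\Lambda_1\times\Lambda_2$, where each $\Lambda_i$ has two weakly inequivalent free ergodic actions. Then the extreme points of $\FRs(\Gamma)$ are not dense. If $\Lambda_1$ also has amenable walls, they are not closed. In particular $\FRs(\mathbb F_2\times\mathbb F_2)$ is neither Bauer nor Poulsen. \end{theorem}

We do not obtain a characterization of all groups for which the ergodic classes are dense; see Question \ref{q}.

\section{Sums of actions.}

Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. Let $C_{n,k}(a)\subseteq[0,1]^{n\times k\times k}$ be the closure of the set of arrays $(\mu(\gamma_p^aA_q\cap A_r))_{p,q,r}$ over all partitions into $k$ pieces. We use the supremum norm and the associated Hausdorff distance $d_H$. By definition, $[a_j]\to[a]$ if $C_{n,k}(a_j)\to C_{n,k}(a)$ for all $n,k$, and $[a_j]_s\to[a]_s$ if $[a_j\times\iota]\to[a\times\iota]$.

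Let $K$ be the Cantor set. The \textbf{process} of a measurable $K$-valued function $\phi$ is the law of $(\phi(g^{-1}x))_{g\in\Gamma}$. Let $\Phi(a)$ be the closure of the set of processes of $a$ in the space of invariant probability measures on $K^\Gamma$. We regard such measures as actions. Taking $\phi$ injective shows that every action is isomorphic to one of them. Every compact zero-dimensional metrizable space is a retract of $K$, so we may use such alphabets as well.

We use the following known facts. Closed convex hulls are denoted by $\cch$.

\begin{description}
\item{(F1)} We have $a\prec b$ if and only if $\Phi(a)\subseteq\Phi(b)$, and an invariant measure $\kappa$ lies in $\Phi(b)$ if and only if $\kappa\prec b$ \cite[Lemma 8]{AW}. Convergence in $\Aw(\Gamma)$ is Hausdorff convergence of $\Phi$ \cite[Theorem 3.1]{B}.
\item{(F2)} We have $\Phi(a\times\iota)=\cch\Phi(a)$, and likewise $C_{n,k}(a\times\iota)=\cch C_{n,k}(a)$. If $a$ is ergodic and $a\prec b\times\iota$, then $a\prec b$ \cite[Theorems 1.1 and 1.2]{TD}.
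\item{(F3)} Let $a$ be ergodic. The extreme points of $\Phi(a\times\iota)$ are ergodic measures, so this set is a face of the simplex of invariant measures. If $a$ is not strongly ergodic, then $a\sim a\times\iota$ \cite[Theorem 3]{AW}, \cite[Theorem 5.1]{BTD}. An action weakly contained in a strongly ergodic action is strongly ergodic \cite[Section 3]{BK}.
\item{(F4)} If $\Gamma$ is infinite and $a$ is free, then $a\times s\sim a$ \cite[Corollary 1.6]{TD}. Every action of an amenable group is weakly contained in its Bernoulli shift, and countable products and co-induction preserve weak containment \cite{K2}, \cite[Section 3]{BK}. The restriction of $s$ to a nonamenable subgroup is strongly ergodic, while amenable groups have no nonatomic strongly ergodic actions \cite[Section 3]{BK}.
\item{(F5)} The space $\As(\Gamma)$ is a Choquet simplex with extreme boundary $\mathcal E$, and $\FRs(\Gamma)$ is a closed face of it \cite[Proposition 7.3]{B}, \cite{BTD}.
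\end{description}

For real $f\in C(K^\Gamma)$, put $h_a(f)=\max_{\kappa\in\Phi(a)}\int f\,d\kappa$. By (F2) and the Hahn--Banach theorem, $h_a=h_b$ if and only if $a\sim_sb$. By compactness, the topology of $\As(\Gamma)$ is that of pointwise convergence of $h_a$.

A function on a disjoint union can be chosen separately on each piece. Together with compactness, this gives the following formulas for a countable sum $a=\sum_it_ia_i$:
\begin{equation}\label{sum}
\Phi(a)=\sum_it_i\Phi(a_i),\qquad C_{n,k}(a)=\sum_it_iC_{n,k}(a_i),\qquad h_a=\sum_it_ih_{a_i}.
\end{equation}
The first two are Minkowski sums. Call $a$ \textbf{convex} if $a\sim a\times\iota$, that is, if every $C_{n,k}(a)$ is convex.

\begin{lemma}\label{small} Let $\epsilon>0$ and $a=\sum_it_ia_i$. Suppose that for each $i$ either $t_i\le\epsilon$ or $a_i$ is convex. Then
\[ d_H(C_{n,k}(a),C_{n,k}(a\times\iota))\le nk^2\epsilon. \] \end{lemma}

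\begin{proof} Merging a tail of mass at most $\epsilon$ into one term, we may assume that the sum is finite. Put $D_i=t_iC_{n,k}(a_i)\subseteq\mathbb R^{nk^2}$. By the Shapley--Folkman lemma \cite{St}, a point of the convex hull of $\sum_iD_i$ can be written as $\sum_ix_i$, with $x_i\in\cch D_i$ for all $i$ and $x_i\in D_i$ for all but at most $nk^2$ indices. At an exceptional index $D_i$ is not convex, so $\cch D_i$ has diameter at most $t_i\le\epsilon$. Replace each exceptional $x_i$ by a point of $D_i$. \end{proof}

For $a\in\mathrm A(\Gamma,X,\mu)$, write
\begin{equation}\label{canon}
a=t_0a_0+\sum_{i\in I}t_ia_i,
\end{equation}
where the $a_i$ with $i\in I$ are the strongly ergodic atoms, and $a_0$ is the restriction to the rest of the space. Terms of mass zero are always omitted.

\begin{lemma}\label{rest} The action $a_0$ is convex. \end{lemma}

\begin{proof} The atoms of the invariant algebra of $a_0$ are ergodic and not strongly ergodic, so they are convex by (F3). The complement of these atoms can be divided into invariant sets of mass at most $\epsilon$. Apply Lemma \ref{small} and let $\epsilon\to0$. \end{proof}

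\section{The convex structure of $\Aw(\Gamma,X,\mu)$ for general $\Gamma$.}

We first show that $\Xi_a$ is an invariant of weak equivalence.

\begin{lemma}\label{atoms} If $a,b\in\mathrm A(\Gamma,X,\mu)$ and $a\sim b$, then $\Xi_a=\Xi_b$. \end{lemma}

\begin{proof} Write $a$ as in \eqref{canon}, and write $b=u_0b_0+\sum_{j\in J}u_jb_j$ in the same way. Realize $a$ as an invariant measure $\kappa$ on $K^\Gamma$. Since $\kappa\in\Phi(b)$, formula \eqref{sum} gives an equality of measures
\[ \kappa=\sum_{j\in J\cup\{0\}}u_j\kappa_j,\qquad\kappa_j\in\Phi(b_j). \]
The action $\kappa$ is a factor of the disjoint union of the $\kappa_j$ with masses $u_j$. Therefore
\[ h_a\le\sum_ju_jh_{\kappa_j}\le\sum_ju_jh_{b_j}=h_b=h_a. \]
Since $h_{\kappa_j}\le h_{b_j}$ for each $j$, it follows that $h_{\kappa_j}=h_{b_j}$ for each $j$.

Let $j\in J$. Then $\kappa_j\prec b_j$, so $\kappa_j$ is strongly ergodic. Also $b_j\prec\kappa_j\times\iota$, so $b_j\sim\kappa_j$ by (F2). The density $d\kappa_j/d\kappa$ is invariant, hence constant $\kappa_j$-almost everywhere. Thus $\kappa_j$ is the normalized restriction of $\kappa$ to an invariant set, and this set is a strongly ergodic atom. We obtain a map $\pi:J\to I$ such that
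\[ b_j\sim a_{\pi(j)}\quad(j\in J),\qquad\sum_{\pi(j)=i}u_j\le t_i\quad(i\in I). \]
Consequently
\[ \sum_{j\in J}u_j^2\le\sum_{j\in J}u_jt_{\pi(j)}\le\sum_{i\in I}t_i^2. \]
Exchanging $a$ and $b$ shows that both inequalities are equalities. The first then gives $u_j=t_{\pi(j)}$ for every $j$. The second gives $\sum_{\pi(j)=i}u_j=t_i$ for every $i$. Hence $\pi$ is a bijection preserving classes and masses. \end{proof}

We now construct the inverse map. Let $(\alpha,\Xi)\in\cM(\Aw(\Gamma))$, with $\alpha=t_0\beta+\sum_it_i[c_i]_s$. If $t_0>0$, then $\beta$ is determined by the pair, since
\begin{equation}\label{subtract}
t_0h_\beta=h_\alpha-\sum_it_ih_{c_i}.
\end{equation}
Write $\beta\times\iota$ for the weak equivalence class of $b\times\iota$, where $b\in\beta$, and define
\[ R(\alpha,\Xi)=t_0(\beta\times\iota)+\sum_it_ic_i\in\Aw(\Gamma). \]
By \eqref{sum}, this does not depend on the choice of representatives.

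\begin{proof} \textbf{(of Theorem \ref{main})} By Lemma \ref{atoms} and \eqref{canon}, the formula $\Theta[a]=([a]_s,\Xi_a)$ defines a map into $\cM(\cS)$. Lemma \ref{rest} shows that $R\Theta[a]=[a]$.

Conversely, let $(\alpha,\Xi)\in\cM(\cS)$. The invariant algebra of an action $b\times\iota$ has no atoms. So the strongly ergodic atoms of the sum defining $R(\alpha,\Xi)$ are exactly the $c_i$, and $\Theta R(\alpha,\Xi)=(\alpha,\Xi)$.

Finally, an atom of the invariant algebra of $ta+(1-t)b$ lies in one of the two pieces. Hence $\Xi_{ta+(1-t)b}=t\Xi_a\sqcup(1-t)\Xi_b$, and $\Theta$ preserves convex combinations. \end{proof}

Recall that $x$ is \textbf{extreme} if $x=ty+(1-t)z$ with $0<t<1$ forces $y=z=x$.

\begin{proof} \textbf{(of Theorem \ref{extreme})} There are three cases.

Suppose $\Xi_a$ has a point of mass $1$, that is, $[a]\in\cS$. No proper convex combination has such a point, so $[a]$ is extreme.

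Suppose $\Xi_a$ has a point $(c,t)$ with $t<1$. Then $[a]=tc+(1-t)[a']$ for some $a'$. We have $[a]\neq c$, because $\Xi_c$ has a point of mass $1$. So $[a]$ is not extreme.

Suppose $\Xi_a=\emptyset$. In any proper decomposition of $[a]$, both terms also have empty multisets. By Theorem \ref{main}, the decompositions of $[a]$ correspond exactly to those of $[a]_s$. By (F5), $[a]$ is extreme if and only if $a\sim_sc$ for some ergodic $c$. Since $a$ is convex, this means $a\sim c\times\iota$.

For the last assertion, Theorem \ref{main} and \eqref{subtract} show that a class determines, and is determined by, the multiset $\Xi$ and (if $t_0>0$) the stable class $\beta$. By (F5), $\beta$ is the barycenter of a unique probability measure on $\mathcal E$. \end{proof}

\section{Topology on $\Aw(\Gamma,X,\mu)$.}

For a multiset $\Xi$, let $\Xi^\epsilon$ consist of its points of mass greater than $\epsilon$. There are at most $1/\epsilon$ of them. Suppose $\Xi_m\to\Xi$ vaguely and $\epsilon$ is not a mass occurring in $\Xi$. Then for large $m$ the points of $\Xi_m^\epsilon$ can be listed so that they converge one by one to the points of $\Xi^\epsilon$.

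\begin{lemma}\label{compact} If $Y\subseteq\Aw(\Gamma)$ is closed, then $\cM(Y)$ is compact. \end{lemma}

\begin{proof} Any sequence $(\alpha_m,\Xi_m)$ in $\cM(Y)$ has a subsequence along which $\alpha_m\to\alpha$ and $\Xi_m$ converges vaguely to a multiset $\Xi$ in $Y\times(0,1]$. Let $\epsilon$ not be a mass occurring in $\Xi$. Absorbing the small points into $\beta$ shows that $(\alpha_m,\Xi_m^\epsilon)\in\cM(Y)$. Pass to a limit of the remainders $\beta$ in the compact space $\As(\Gamma)$ to get $(\alpha,\Xi^\epsilon)\in\cM(Y)$. Let $\epsilon\to0$ and pass to a limit of the remainders once more. This gives $(\alpha,\Xi)\in\cM(Y)$. \end{proof}

\begin{lemma}\label{cont} The map $R:\cM(\Aw(\Gamma))\to\Aw(\Gamma)$ is continuous. \end{lemma}

\begin{proof} Fix $n,k$ and write $C=C_{n,k}$. For every pair $(\alpha,\Xi)$ we claim that
\begin{equation}\label{trunc}
d_H\big(C(R(\alpha,\Xi)),\,C(R(\alpha,\Xi^\epsilon))\big)\le nk^2\epsilon.
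\end{equation}
Group the convex term of $R(\alpha,\Xi)$ and all its terms of mass at most $\epsilon$ into a single term $t'r$. Passing to $R(\alpha,\Xi^\epsilon)$ replaces this term by $t'(r\times\iota)$. So \eqref{trunc} follows from \eqref{sum} and Lemma \ref{small}, applied to $r$ with $\epsilon/t'$.

Now let $(\alpha_m,\Xi_m)\to(\alpha,\Xi)$, and let $\epsilon$ not be a mass occurring in $\Xi$. The finitely many points of $\Xi_m^\epsilon$ converge to those of $\Xi^\epsilon$, so the remaining masses converge too. If the limiting remaining mass is positive, \eqref{subtract} shows that the remainders $\beta_m$ of the truncated pairs converge in $\As(\Gamma)$ to the remainder $\beta$. Then $\beta_m\times\iota\to\beta\times\iota$. Whether or not this mass is positive, \eqref{sum} gives
\[ C(R(\alpha_m,\Xi_m^\epsilon))\to C(R(\alpha,\Xi^\epsilon)). \]
Apply \eqref{trunc} and let $\epsilon\to0$. \end{proof}

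\begin{proof} \textbf{(of Theorem \ref{top})} By the two lemmas, $R$ is a continuous surjection from the compact space $\cM(\overline\cS)$ onto $\Aw(\Gamma)$. It is therefore a quotient map. If $\cS$ is closed it is a bijection, hence a homeomorphism.

Conversely, suppose $R$ is a homeomorphism on $\cM(\cS)$, so that $\cM(\cS)$ is compact. The pairs having a point of mass $1$ form a closed subset, and their image is $\cS$. So $\cS$ is closed.

If $\Gamma$ is amenable, then $\cS=\emptyset$. If $\Gamma$ has property (T), there are a finite set $F$ and $\delta>0$ such that every ergodic action satisfies
\[ \sum_{g\in F}\mu(gB\triangle B)\geq\delta\,\mu(B)(1-\mu(B))\quad\text{for all }B. \]
This is a closed condition on $C_{n,2}$ for large $n$, and it implies strong ergodicity. Thus it defines $\cS$. \end{proof}

\section{Density of the strongly ergodic classes.}

We begin with examples for Definition \ref{walls}.

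\begin{proposition}\label{examples} The group $\Gamma$ has amenable walls in each of the following cases.
\begin{description}
\item{(1)} $\Gamma$ acts on a countable tree with amenable edge stabilizers and unbounded orbits.
\item{(2)} $\Gamma$ is finitely generated, and the Schreier graph of some amenable subgroup has more than one end.
\item{(3)} $\Gamma=\Delta\wr\Lambda$, with $\Delta$ nontrivial and amenable and $\Lambda$ infinite.
\item{(4)} $\Gamma$ is infinite and the orbit equivalence relation of $s$ is treeable.
\end{description} \end{proposition}

\begin{proof} In the first three cases we take $\sigma(g,z)=gD\triangle D$ for a suitable $D\subseteq W$. The cocycle identity is then automatic, and we need $|gD\triangle D|$ to be finite and unbounded.

In (1), let $W$ be the set of oriented edges, and let $D$ consist of those pointing toward a vertex $v$. Then $|gD\triangle D|=2\,\mathrm{dist}(v,gv)$.

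In (2), let $W$ be the coset space, and let $D$ be an infinite, coinfinite set with finite boundary. If $1_{gD}-1_D$ were bounded in $\ell^2(W)$, it would be a coboundary. Then $1_D$ would differ from a constant by an element of $\ell^2(W)$, which is impossible.

In (3), let $W=\Delta\times\Lambda$ with the action $(f,h)(l,k)=(f(hk)l,hk)$, and let $D=\{1\}\times\Lambda$. Stabilizers lie in $\bigoplus_\Lambda\Delta$, and $|(f,h)D\triangle D|=2|\mathrm{supp}f|$.

In (4), choose a locally finite treeing \cite[Section 3]{JKL}. It gives locally finite trees $T_z$ on the vertex set $\Gamma$, with $T_{gz}=gT_z$. Let $W$ be the set of two-element subsets of $\Gamma$. Let $\sigma(g,z)$ be the set of edges on the path from $1$ to $g$ in $T_{gz}$. The cocycle identity holds because paths in a tree add modulo $2$. Balls in $T_z$ are finite, so $|\sigma(g,\cdot)|\to\infty$ in probability as $g\to\infty$. \end{proof}

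For the rest of this section, $\Gamma$ is nonamenable, $W$ and $\sigma$ are as in Definition \ref{walls}, and $a\in\mathrm A(\Gamma,X,\mu)$ is free. We shall retain a sparse random set of walls and put an independent copy of $a$ in each of the resulting cells. For the general relation between walls and the failure of property (T), see \cite{CMV}.

Let $\Omega=[0,1]^\Gamma\times[0,1]^W$, with the product measure and the shift action. Let $V=\Fin(W)$. For $0\le p<1$ and $\omega=(z,u)\in\Omega$, put
\[ m_p(\omega)=\{w\in W:u(w)<p\},\qquad\sigma_p(g,\omega)=\sigma(g,z)\cap m_p(g\omega). \]
Since $m_p(g\omega)=gm_p(\omega)$, we have $\sigma_p(gh,\omega)=\sigma_p(g,h\omega)\triangle g\sigma_p(h,\omega)$. Hence the permutations
\[ g_\omega v=gv\,\triangle\,\sigma_p(g,\omega)\qquad(v\in V) \]
satisfy $(gh)_\omega=g_{h\omega}h_\omega$. We may therefore define a measure-preserving action $b_p$ on $\Omega\times X^V$ by
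\[ g^{b_p}(\omega,x)=(g\omega,x'),\qquad x'(g_\omega v)=g^ax(v). \]
Each $b_p$ has $s$ as a factor, so it is free.

\begin{lemma}\label{close} We have $b_0\sim a$, and $b_p\to b_0$ uniformly as $p\to0$. \end{lemma}

\begin{proof} The maps $g^{b_p}$ and $g^{b_0}$ agree wherever $\sigma_p(g,\omega)=\emptyset$. This event has probability $\int(1-p)^{|\sigma(g,z)|}\,dz$, which tends to $1$.

For $p=0$ we have $g_\omega v=gv$. The coordinate $\emptyset\in V$ is fixed, so $b_0=a\times e$, where $e$ is the action on $\Omega\times X^{V\setminus\{\emptyset\}}$. Let $v\in V$ be nonempty. Its stabilizer $\Gamma_v$ is amenable, since a subgroup of finite index fixes a point of $W$. The map
\[ x\mapsto\big((g^{-1})^ax(gv)\big)_{g\in\Gamma} \]
identifies the action on $X^{\Gamma v}$ with the action co-induced from $a|_{\Gamma_v}$. Similarly, $\Omega$ is a product of actions co-induced from trivial actions of amenable subgroups. The action co-induced from the Bernoulli shift of a subgroup is $s$. So (F4) gives $e\prec s^{\mathbb N}\cong s$, and then $a\prec b_0\prec a\times s\sim a$. \end{proof}

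\begin{lemma}\label{gap} Let $p>0$, and let $\mathcal H$ be any unitary representation of $\Gamma$. Then $L^2_0(b_p)\otimes\mathcal H$ has no asymptotically invariant sequence of unit vectors. \end{lemma}

\begin{proof} We use two consequences of nonamenability.

(i) If $I$ is a $\Gamma$-set with amenable stabilizers, then a bounded, nonnegative, asymptotically invariant sequence in $\ell^1(I)$ tends to $0$ in norm. To see this, take square roots and recall that $\ell^2(I)$ is weakly contained in the regular representation.

(ii) A bounded asymptotically invariant sequence in $L^2_0(\Omega)\otimes\mathcal H$ tends to $0$ in norm. Indeed, this space is the orthogonal sum of the spaces $L^2_0([0,1])^{\otimes U}\otimes\mathcal H$ over the nonempty finite sets $U\subseteq\Gamma\sqcup W$. Apply (i) to the squared norms of the components.

Suppose now that $f_n\in L^2_0(b_p)\otimes\mathcal H$ are asymptotically invariant unit vectors. Using the decomposition
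\[ L^2(X^V)\otimes\mathcal H=\bigoplus_{U\in\Fin(V)}L^2_0(X)^{\otimes U}\otimes\mathcal H, \]
write $f_n(\omega)=\sum_Uf_{n,U}(\omega)$. The component with $U=\emptyset$ is the conditional expectation onto $\Omega$, so it tends to $0$ by (ii). Put
\[ r_n(\omega,v)=\sum_{U\ni v}\frac{\|f_{n,U}(\omega)\|^2}{|U|}. \]
Then $\|r_n\|_1\to1$ in $L^1(\Omega\times V)$, where $V$ has counting measure. An element $g$ carries the summand indexed by $(\omega,U)$ isometrically onto the one indexed by $(g\omega,g_\omega U)$. By the Cauchy--Schwarz inequality, $r_n$ is therefore asymptotically invariant in $L^1$ for the action $g(\omega,v)=(g\omega,g_\omega v)$.

The square roots of the marginals $\sum_vr_n(\cdot,v)$ are asymptotically invariant in $L^2(\Omega)$. By (ii), the marginals tend to $1$ in $L^1(\Omega)$. After a change of $o(1)$ in $L^1$, we may assume that every $r_n(\omega,\cdot)$ is a probability measure on $V$.

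Define probability measures on $V$ by
\[ q_{n,m}(v)=\int_\Omega\sum_{v'\in V}r_n(\omega,v')\,r_m(\omega,v'\triangle v)\,d\omega. \]
The identity $g_\omega v'\triangle g_\omega v''=g(v'\triangle v'')$ shows that, for the untwisted action on $V$,
\[ \|gq_{n,m}-q_{n,m}\|_1\le\|gr_n-r_n\|_1+\|gr_m-r_m\|_1. \]
Apply (i) to $V\setminus\{\emptyset\}$. We obtain
\[ \langle r_n,r_m\rangle_{L^2(\Omega\times V)}=q_{n,m}(\emptyset)\to1\qquad(n,m\to\infty). \]
Since $\|r_n\|_2\le1$, the sequence $r_n$ converges in $L^2$. Its limit $r$ is invariant and nonnegative, with $\|r\|_2=1$ and $\sum_vr(\omega,v)\le1$ almost everywhere. Hence $r(\omega,\cdot)$ is almost surely a point mass, say at $v(\omega)$.

Invariance means that $v(g\omega)=gv(\omega)\triangle\sigma_p(g,\omega)$. Thus
\[ |\sigma_p(g,\omega)|\le|v(g\omega)|+|v(\omega)|, \]
and the random variables $|\sigma_p(g,\cdot)|$ are bounded in probability, uniformly in $g$. But given $z$, the variable $|\sigma_p(g,\omega)|$ is binomial with parameters $|\sigma(g,z)|$ and $p$. It therefore tends to infinity in probability along the sequence in Definition \ref{walls}. This is a contradiction. \end{proof}

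\begin{proof} \textbf{(of Theorem \ref{dense})} Let $p>0$. Lemma \ref{gap} with $\mathcal H$ trivial shows that $b_p$ is strongly ergodic. Taking $\mathcal H$ finite-dimensional shows that $L^2_0(b_p)$ has no nonzero finite-dimensional subrepresentation, so $b_p$ is weakly mixing. Lemma \ref{close} now gives the approximation and the density statement.

The quotient map $\FRw(\Gamma)\to\FRs(\Gamma)$ is continuous. By (F5), $\FRs(\Gamma)$ is therefore a simplex with dense extreme points. It remains to see that it is not a single point. If it were, (F2) would show that every free ergodic action is weakly equivalent to $s$. Density would then give $\frac12s+\frac12s\sim s$, contrary to Theorem \ref{main}. \end{proof}

\section{Groups whose ergodic classes are not dense.}

The use of commuting subgroups in this section and the next follows Popa's spectral gap argument \cite{P}. We need a standard averaging lemma.

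\begin{lemma}\label{avg} Let $G$ be a countable group of measure-preserving transformations. If $\mu(gB\triangle B)\le\delta$ for all $g\in G$, then there is a $G$-invariant set $B'$ with $\mu(B\triangle B')\le2\delta$. \end{lemma}

\begin{proof} The projection $f$ of $1_B$ onto the invariant functions lies in the $L^2$-closed convex hull of the orbit of $1_B$. So $\|f-1_B\|_1\le\delta$. Take $B'=\{f>1/2\}$. \end{proof}

\begin{proof} \textbf{(of Theorem \ref{notdense})} Let $m=\frac34s+\frac14s$, and suppose $[b_n]\to[m]$. For a subgroup $\Lambda$, call a sequence of sets $D_n$ \textbf{$\Lambda$-small} if $\mu(g^{b_n}D_n\triangle D_n)\to0$ for each $g\in\Lambda$.

Let $\Lambda$ be nonamenable and let $(D_n)$ be $\Lambda$-small. By convergence of the sets $C_{j,2}$ and a diagonal argument, there is a sequence of sets for $m$ which is asymptotically $\Lambda$-invariant and has asymptotically the same measures as $(D_n)$. Since $s|_\Lambda$ is strongly ergodic, every limit point of $\mu(D_n)$ lies in $\{0,\frac14,\frac34,1\}$. Two sets of measure near $\frac34$ meet in measure at least about $\frac12$. Applying the preceding observation to intersections, we get:

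\medskip
\noindent$(*)$ If $\Lambda$ is nonamenable, and $(D_n)$ and $(D'_n)$ are $\Lambda$-small with measures tending to $\frac34$, then $\mu(D_n\triangle D'_n)\to0$.
\medskip

Since $[b_n]\to[m]$, there is a $\Gamma$-small sequence $(B_n)$ with $\mu(B_n)\to\frac34$. We claim that
\begin{equation}\label{unif}
\sup_{g\in N}\mu(g^{b_n}B_n\triangle B_n)\to0.
\end{equation}
If $N$ has property (T), this follows from asymptotic invariance under a Kazhdan set. Otherwise $N=\Lambda_1\Lambda_2$, where the $\Lambda_i$ are nonamenable and commute. For any sequence $g_n\in\Lambda_2$, the sets $g_n^{b_n}B_n$ are $\Lambda_1$-small. By $(*)$, the supremum over $\Lambda_2$ tends to $0$. The same holds for $\Lambda_1$, and \eqref{unif} follows.

By Lemma \ref{avg}, we may now assume that each $B_n$ is $N$-invariant. For any sequence $g_n\in\Gamma$, normality shows that $g_n^{b_n}B_n$ is also $N$-invariant. The group $N$ is nonamenable in both cases, so $(*)$ gives \eqref{unif} with $\Gamma$ in place of $N$. By Lemma \ref{avg} again, the $b_n$ have invariant sets with measures tending to $\frac34$. So $b_n$ is not ergodic for large $n$. \end{proof}

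\begin{proof} \textbf{(of Corollary \ref{iff})} Suppose $\Delta$ is amenable. If $\Gamma$ is amenable, the only free class is $[s]$. Otherwise Theorem \ref{dense} applies: the group $\mathbb F_2\times\Delta$ acts on the Cayley tree of $\mathbb F_2$ with edge stabilizers $\Delta$, and wreath products are covered by Proposition \ref{examples}(3).

If $\Delta$ is nonamenable, apply Theorem \ref{notdense} with $N=\mathbb F_2\times\Delta$ or with $N=\bigoplus_\Lambda\Delta$. \end{proof}

\begin{question}\label{q} Suppose $\Gamma$ is nonamenable and the ergodic classes are dense in $\FRw(\Gamma)$. Must $\Gamma$ have amenable walls? \end{question}

\section{The simplex of free stable classes.}

The class used in Section 6 has the same stable class as $s$, so Theorem \ref{neither} needs a different argument. If $a_i$ is an action of $\Lambda_i$, let $a_1\otimes a_2$ be the action of $\Lambda_1\times\Lambda_2$ on the product space in which $\Lambda_i$ moves the $i$th coordinate. It is free and ergodic when both $a_i$ are.

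\begin{proof} \textbf{(of Theorem \ref{neither})} Choose free ergodic actions $a_i,a_i'$ of $\Lambda_i$ with $a_i\nprec a'_i$, and put
\[ m=\tfrac12(a_1\otimes a_2)+\tfrac12(a'_1\otimes a'_2). \]
Suppose that $b_n$ are ergodic and $[b_n\times\iota]\to[m\times\iota]$. Realize $\iota$ on the circle, and let $T$ be an irrational rotation of that coordinate. Then $\Gamma\times\langle T\rangle$ acts ergodically on the space of $b_n\times\iota$.

Fix a Borel injection $\psi:X\to K$. Define $\phi$ on the space of $m$, with values in $(K\times K)\sqcup\{*\}$, to be $(\psi(x_1),\psi(x_2))$ on the first piece and $*$ on the second. By (F1), there are functions $\phi_n$ for $b_n\times\iota$ whose processes converge to that of $\phi$. Put $B_n=\{\phi_n\neq*\}$, so that $\mu(B_n)\to\frac12$.

Let $\phi_n^1$ be the first coordinate of $\phi_n$ on $B_n$, and $*$ elsewhere. Its $\Lambda_1$-process converges to $\frac12\kappa+\frac12\delta_*$. Here $\kappa$ is a measure isomorphic to $a_1$, and $\delta_*$ is the point mass at the constant configuration $*$.

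Take any sequence $g_n\in\Lambda_2\times\langle T\rangle$. Since $g_n$ commutes with $\Lambda_1$, the function $\phi_n^1\circ g_n^{-1}$ has the same $\Lambda_1$-process as $\phi^1_n$. Pass to a subsequence along which the joint process converges to a self-joining $J$ of $\frac12\kappa+\frac12\delta_*$. Let $\chi_n$ equal $\phi_n^1$ on $B_n$ and $\phi_n^1\circ g_n^{-1}$ elsewhere. This is a continuous function of the pair, so its $\Lambda_1$-process converges.

The limit is the image of $J$ under the map which selects the first configuration unless it is constantly $*$, and selects the second otherwise. It is invariant and bounded above by $\kappa+\delta_*$. Since $\kappa$ is ergodic, it equals
\[ \tau\kappa+(1-\tau)\delta_*,\qquad\tau=\lim_n\mu(B_n\cup g_nB_n). \]
Restriction to a subgroup preserves convergence of classes. So this measure belongs to
\[ \Phi\big((m\times\iota)|_{\Lambda_1}\big)=\tfrac12\Phi(a_1\times\iota)+\tfrac12\Phi(a_1'\times\iota). \]
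If $\tau>\frac12$, its summand in $\Phi(a_1'\times\iota)$ must have the form $\theta\kappa+(1-\theta)\delta_*$ with $\theta>0$. By (F3) we would have $\kappa\in\Phi(a'_1\times\iota)$. Then $a_1\prec a'_1$ by (F2), contrary to our choice. Hence $\tau=\frac12$.

The sequence $(g_n)$ was arbitrary, so $\mu(gB_n\triangle B_n)\to0$ uniformly over $g\in\Lambda_2\times\langle T\rangle$. Using the second coordinate of $\phi_n$ gives the same conclusion uniformly over $\Lambda_1$. By Lemma \ref{avg}, $B_n$ is close to a set invariant under $\Gamma\times\langle T\rangle$. This contradicts ergodicity. So $[m]_s$ is not a limit of extreme points.

Now suppose that $\Lambda_1$ has amenable walls. It is nonamenable, because it has two inequivalent free ergodic actions. By Theorem \ref{dense}, there are free ergodic actions $c_n$ of $\Lambda_1$ with $[c_n]\to[\frac12a_1+\frac12a_1']$. Let $\beta\in\FRs(\Gamma)$ be a limit point of the extreme points $[c_n\otimes a_2]_s$. The restriction of $\beta$ to $\Lambda_1$ is $\frac12[a_1]_s+\frac12[a'_1]_s$. This is not extreme, since $[a_1]_s\neq[a_1']_s$ by (F2).

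On the other hand, let $b$ be any ergodic action of $\Gamma$. The group $\Lambda_2$ permutes the ergodic components of $b|_{\Lambda_1}$ ergodically, and by isomorphisms of $\Lambda_1$-actions. The weak equivalence class of a component is a measurable function \cite[Lemma 6.1]{B}, so it is almost surely constant, say $[c]$. Integration respects weak equivalence \cite[Section 4]{B}, so $b|_{\Lambda_1}\sim_sc$, and this stable class is extreme. Therefore $\beta$ contains no ergodic action, and the extreme points of $\FRs(\Gamma)$ are not closed.

Finally, $\mathbb F_2$ has amenable walls. Its Bernoulli shift is strongly ergodic on every subgroup of index two. The product of the shift with a transitive two-point action is free and ergodic, but is not ergodic on the kernel of that two-point action. These two actions are therefore weakly inequivalent, and both conclusions apply to $\mathbb F_2\times\mathbb F_2$. \end{proof}

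\end{document}
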